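\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Afin}{\mathbb{A}_{\mathrm{fin}}}

\title{Rigidity of the Intersection Covolume in Unimodular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ergodic action of a unimodular group with a cross section of finite intersection covolume is governed by a cut--and--project scheme. It follows that in every unimodular group without lattices the intersection covolume is at least twice the intensity, with equality only for one-dimensional cut--and--project systems. For an abelian group $G$ the optimal constant is $2^{d}$, where $d$ is the least integer for which $G\times\R^{d}$ has a lattice, and the extremal systems are those with a centrally symmetric convex window. No separation of the cross section is assumed. This extends a theorem of Avraham-Re'em, Bj\"orklund and Cullman and answers several of their questions. As an application, we determine the subsets of abelian groups without lattices whose difference set has the least possible Banach density.
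\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{intersection covolume} measures how far a stationary point process is from being periodic. It was introduced by Avraham-Re'em, Bj\"orklund and Cullman~\cite{ABCI}, building on the intersection spaces of~\cite{BHK}. In~\cite{ABCII} they found a gap between this invariant and the intensity for certain totally disconnected abelian groups, under a discreteness assumption on the process. Their work leaves the following problem:
\begin{quote}
\emph{What structure is forced by a finite intersection covolume, and how large is the gap in a given group?}
\end{quote}
We treat it for all unimodular locally compact second countable (lcsc) groups, with no discreteness assumption. Throughout, $G$ is such a group and $m_G$ is a Haar measure on it.

\subsection{Intersection covolume and earlier results}

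Let $(X,\mu)$ be a standard probability space with a measure preserving Borel action of $G$. For $A\subseteq X$ and $x\in X$ write $A_x\coloneqq\{g\in G:g.x\in A\}$. A Borel set $Y$ is a {\bf cross section} if every $Y_x$ is nonempty and locally finite. Its {\bf intensity} and {\bf intersection covolume} are
\begin{equation}\label{eq:def}
\iota_\mu(Y)\coloneqq\int\frac{|Y_x\cap B|}{m_G(B)}\,d\mu(x),\qquad
I_\mu(Y)\coloneqq\iint\frac{|Y_{x'}^{-1}Y_x\cap B|}{m_G(B)}\,d\mu(x)\,d\mu(x'),
\end{equation}
where $B\subseteq G$ is any Borel set of finite positive measure. When $\iota_\mu(Y)<\infty$, the triple $(X,\mu,Y)$ is a {\bf transverse $G$-space}. A $G$-factor map $\phi:(X,\mu)\to(X',\mu')$ is a {\bf transverse $G$-factor} onto $(X',\mu',Y')$ if $Y_x=Y'_{\phi(x)}$ almost surely. Such maps preserve both quantities in \eqref{eq:def}.

The inequality $I_\mu(Y)\geq\iota_\mu(Y)$ always holds, and its equality cases come from lattices in $G$~\cite[Theorem~A]{ABCI}. The main results of~\cite{ABCII} concern \emph{class $\mathcal{Q}$}: the non-discrete, non-compact, totally disconnected abelian groups with torsion-free dual. For these groups, and for ergodic systems in which $\Lambda_Y\coloneqq\bigcup_{y\in Y}Y_y$ is uniformly discrete, they state that $I_\mu(Y)\geq2\cdot\iota_\mu(Y)$, and that equality characterizes cut--and--project systems whose window is an interval.

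\subsection{The main inequality for unimodular groups}

A {\bf cut--and--project scheme} $(G,H;\Gamma)$ consists of an lcsc group $H$ and a lattice $\Gamma<G\times H$ whose projection to $G$ is injective and whose projection to $H$ is dense. The group $H$ is then unimodular. We regard $\Gamma$ as a subgroup of $G$, write $\tau:\Gamma\to H$ for the second projection, and always normalize $m_H$ so that the lattice has covolume $1$.

Let $\rk(H)$ be the supremum of those $n$ for which $H$ has a closed subgroup isomorphic to $\R^n$. We define the {\bf lattice defect} of $G$ by
\[d(G)\coloneqq\inf\{\rk(H):(G,H;\Gamma)\text{ is a cut--and--project scheme}\},\qquad\inf\emptyset\coloneqq\infty.\]
It vanishes exactly when $G$ has a lattice. For abelian $G$ it is the least $d$ such that $G\times\R^d$ has a lattice (Proposition~\ref{prop:defect}). Thus the $d$-cosolenoidal groups of~\cite{ABCII}, such as $\Q_p^d$, have defect $d$.

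\begin{mainthm}\label{mthm:ineq}
For every unimodular lcsc group $G$ and every ergodic transverse $G$-space $(X,\mu,Y)$,
\[I_\mu(Y)\geq2^{d(G)}\cdot\iota_\mu(Y).\]
\end{mainthm}

\subsection{The extremal systems}

Given a scheme $(G,H;\Gamma)$ and a compact subgroup $K<H$, put $\Xi_K\coloneqq\Gamma\backslash(G\times H/K)$. It carries the action $g_o.\Gamma(g,hK)=\Gamma(gg_o^{-1},hK)$ and the probability measure $\xi_K$ induced by Haar measure. A Borel {\bf window} $W=WK\subseteq H$ defines the sets
\[P_W(p)\coloneqq\{\gamma g:\gamma\in\Gamma,\ \tau(\gamma)h\in W\},\qquad p=\Gamma(g,hK)\in\Xi_K.\]
These are the return times sets of $Y_W\coloneqq\{\Gamma(e,wK):w\in W\}$.

We call $(\Xi_K,\xi_K,Y_W)$ a {\bf convex cut--and--project $G$-space of dimension $d$} if $H=\R^d\rtimes K$ for a compact group $K<\mathrm{GL}_d(\R)$, and $W=C\times K$ for a $K$-invariant convex body $C=-C$ in $\R^d$. If $G$ is abelian then so is $H$, and hence $H=\R^d$ and $W=C$.

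\begin{mainthm}\label{mthm:ext}
Let $G$ be a unimodular lcsc group with $1\leq d\coloneqq d(G)<\infty$. For an ergodic transverse $G$-space $(X,\mu,Y)$ the following are equivalent:
\begin{enumerate}
\item $I_\mu(Y)=2^d\cdot\iota_\mu(Y)$.
\item $(X,\mu,Y)$ has a transverse $G$-factor onto a convex cut--and--project $G$-space of dimension $d$.
\end{enumerate}
If $G$ is abelian then such spaces exist, so the constant $2^d$ is optimal.
\end{mainthm}

In~\cite[\S1.4]{ABCII} it is asked whether the bound $2^d$, and convexity of the window in the case of equality, hold for $d$-cosolenoidal groups of class $\mathcal{Q}$ and sufficiently separated cross sections. Theorems~\ref{mthm:ineq} and~\ref{mthm:ext} answer both questions positively. Note that convexity alone does not suffice for equality, contrary to the corollary in~\cite[\S1.3]{ABCII}: the difference set of a triangle has six times its area.

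In particular, the main theorem of~\cite{ABCII} extends to every unimodular group without lattices.

\begin{cor}\label{cor:two}
If $G$ has no lattice, every ergodic transverse $G$-space satisfies $I_\mu(Y)\geq2\cdot\iota_\mu(Y)$. Equality holds if and only if it has a transverse $G$-factor onto a convex cut--and--project $G$-space of dimension $1$. In that case the internal group is $\R$ or $\R\rtimes\{\pm1\}$, and $C$ is a compact interval.
\end{cor}

\subsection{Systems of finite intersection covolume}

Both theorems follow from a structure theorem which requires only that $I_\mu(Y)$ be finite. For Borel sets $W,W'\subseteq H$ define the {\bf essential difference set}
\[D(W,W')\coloneqq\{t\in H:m_H(Wt\cap W')>0\}.\]
Call $W$ {\bf generating} if it is not contained, modulo $m_H$, in a left coset of a proper open subgroup.

\begin{mainthm}\label{mthm:str}
Let $(X,\mu,Y)$ be an ergodic transverse $G$-space with $I_\mu(Y)<\infty$. There exist a cut--and--project scheme $(G,H;\Gamma)$ and, for $j=1,\dots,r$, integers $k_j\geq1$, compact subgroups $K_j<H$ and Borel windows $W_j=W_jK_j$ of finite positive measure, such that:
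\begin{enumerate}
\item There are $G$-equivariant Borel maps $\pi_j$, assigning to almost every $x$ a $k_j$-element subset of $\Xi_{K_j}$, with $\int|\pi_j(x)\cap\cdot\,|\,d\mu(x)=k_j\xi_{K_j}$ and
\[Y_x\subseteq\bigcup\nolimits_{j}\bigcup\nolimits_{p\in\pi_j(x)}P_{W_j}(p)\quad\text{for $\mu$-a.e. }x.\]
\item We have
\[\iota_\mu(Y)\leq\sum\nolimits_jk_j\,m_H(W_j)\quad\text{and}\quad I_\mu(Y)=\sum\nolimits_{j,l}k_jk_l\,m_H\big(D(W_j,W_l)\big).\]
\item The number $k\coloneqq\sum_jk_j$ is at most $I_\mu(Y)/\iota_\mu(Y)$. If $k=1$ then $W_1$ is generating. If $G$ is abelian then $k=1$ and $K_1$ is trivial.
\end{enumerate}
\end{mainthm}

When $k=1$ the map $\pi_1$ is a $G$-factor, and the process $Y_x$ is a thinning of a single cut--and--project process. In nonabelian groups $k>1$ does occur (Example~\ref{exm:two}).

\begin{cor}\label{cor:exist}
Let $G$ be a unimodular lcsc group.
\begin{enumerate}
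\item There is a transverse $G$-space of finite intersection covolume, ergodic or not, if and only if there is a cut--and--project scheme $(G,H;\Gamma)$.
\item In this case the infimum of $I_\mu(Y)/\iota_\mu(Y)$ over ergodic transverse $G$-spaces equals its infimum over cut--and--project $G$-spaces. It also equals the infimum of $m_H(V^{-1}V)/m_H(V)$ over all schemes $(G,H;\Gamma)$ and all nonempty relatively compact open sets $V\subseteq H$.
\end{enumerate}
\end{cor}

Part (1) settles two existence problems in the negative. The first, from~\cite[\S1.4]{ABCII}, concerns groups such as the restricted product $\prod'_{\mathbb{N}}(\Q_p,\Z_p)$, which is shown there to have no scheme. The second, from~\cite[\S1.4]{ABCI}, concerns the nilpotent Lie groups $G_\lambda$ with $\lambda$ transcendental. As recalled there, they have no scheme by~\cite[Theorem~1.5]{Machado}.

Theorem~\ref{mthm:str} is a measurable counterpart of Meyer's embedding theorem~\cite{Meyer}. For relatively dense subsets of $\R^n$, a version of that theorem with a density hypothesis on the difference set, and a bound on the internal dimension, is due to Konieczny~\cite{Konieczny}. Machado~\cite{Machado} extended Meyer's theorem to nilpotent Lie groups, while Hrushovski~\cite{Hrushovski} showed that it fails for approximate lattices in general groups.

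\subsection{A Banach density characterization of convex cut--and--project sets}

Let $G$ be abelian and let $d^\ast$ denote upper Banach density (see Section~\ref{sct:Banach}). For a scheme $(G,\R^d;\Gamma)$ and $V\subset\R^d$, put $\Lambda(V)\coloneqq\{\gamma\in\Gamma:\tau(\gamma)\in V\}$.

\begin{mainthm}\label{mthm:dens}
Let $G$ be an lcsc abelian group, $d\coloneqq d(G)$, and let $P\subset G$ satisfy $0<d^\ast(P)<\infty$. Then
\[d^\ast(P-P)\geq2^d\cdot d^\ast(P).\]
If $1\leq d<\infty$, equality holds if and only if there are a scheme $(G,\R^d;\Gamma)$, a convex body $V\subset\R^d$ with a center of symmetry, and $p_o\in G$, such that
\[P\subseteq p_o+\Lambda(V)\quad\text{and}\quad d^\ast(P)=d^\ast(\Lambda(V)).\]
\end{mainthm}

For the finite adeles $\Afin$ we have $d=1$, and the sets $\Lambda(V)$ are the dilated generalized Farey fractions of~\cite[\S1.5]{ABCII}. The theorem proved there assumes that $P-P$ is uniformly discrete, and in the case of equality it describes a large subset of $P-P$. Theorem~\ref{mthm:dens} describes $P$ itself.

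\section{Transverse measures and cut--and--project spaces}

\subsection{The transverse measure of thin sets}\label{sct:thin}

Let $(X,\mu,Y)$ be a transverse $G$-space. A Borel set $A\subseteq X$ is {\bf thin} if it is covered by countably many translates of $Y$. The sets $A_x$ are then countable, so the counting functions below are Borel by the Lusin--Novikov theorem. Note that
\[A_{g.x}=A_xg^{-1}\quad\text{and}\quad(g.A)_x=gA_x.\]
The measure $B\mapsto\int|A_x\cap B|\,d\mu$ on $G$ is right invariant. If $A$ lies in one translate of $Y$ it is also locally finite, hence a multiple of $m_G$. By countable additivity, for every thin $A$ there is $\nu(A)\in[0,\infty]$ such that this measure is $\nu(A)\cdot m_G$. The set function $\nu$ is countably additive, it is $G$-invariant by unimodularity, and $\nu|_Y$ is the usual transverse measure $\mu_Y$. Comparing on rectangles gives the Campbell formula
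\begin{equation}\label{eq:campbell}
\int_X\sum\nolimits_{g\in A_x}f(g,g.x)\,d\mu(x)=\int_{G\times A}f\,d(m_G\otimes\nu),\qquad f\geq0\text{ Borel}.
\end{equation}
In particular, $\nu(A)=0$ if and only if $A_x=\emptyset$ for $\mu$-a.e.\ $x$. Hence an invariant $\mu$-null set meets every thin set in a $\nu$-null set.

For $x\in X$ consider the thin set
\[N(x)\coloneqq Y_x^{-1}.Y=\{x'\in X:Y_x\cap Y_{x'}\neq\emptyset\}.\]
We have $N(x')_x=Y_{x'}^{-1}Y_x$ and $N(g.x)=g.N(x)$. Therefore
\begin{equation}\label{eq:IN}
x\mapsto\nu(N(x))\text{ is Borel and $G$-invariant, and }I_\mu(Y)=\int\nu(N(x))\,d\mu(x).
\end{equation}

\begin{rem}
Formula \eqref{eq:def} is the definition used in~\cite{ABCII}. In~\cite{ABCI}, $I_\mu(Y)$ is the total mass of the diagonally invariant measure on $\{(x,x'):x'\in N(x)\}$ whose transverse measure on $Y\times Y$ is $\mu_Y\otimes\mu_Y$. The two definitions agree. Indeed, $\lambda\coloneqq\int\delta_x\otimes\nu|_{N(x)}\,d\mu(x)$ is invariant, and by \eqref{eq:campbell}
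\[\int\sum_{g\in Y_x\cap Y_{x'}}f(g,g.x,g.x')\,d\lambda=\int\sum_{g\in Y_x}\int_Yf(g,g.x,y')\,d\nu(y')\,d\mu(x)=(m_G\otimes\mu_Y\otimes\mu_Y)(f).\]
So $\lambda$ is the measure in question, and its mass is given by \eqref{eq:IN}.
\end{rem}

\subsection{Windows}

We repeatedly use the following consequence of the continuity of translations in $L^1_{\mathrm{loc}}(H)$: a Borel subset of $H$ that is invariant under a dense subgroup is null or conull. In particular every $(\Xi_K,\xi_K)$ is ergodic.

\begin{lem}\label{lem:cap}
Let $(G,H;\Gamma)$ be a scheme and $W=WK$ a Borel window. The process $P_W$ has intensity $m_H(W)$. If $W$ is relatively compact with nonempty interior, and is open or closed, then $Y_W$ is a cross section and $I_{\xi_K}(Y_W)\leq m_H(W^{-1}W)$.
\end{lem}

\begin{proof}
Unfolding the sum over $\Gamma$ gives $\int|P_W(p)\cap B|\,d\xi_K(p)=m_G(B)m_H(W)$. Under the additional assumptions, $P_W(p)$ is nonempty because $\tau(\Gamma)$ is dense, and locally finite because the lattice is discrete. For $p'=\Gamma(g',h'K)$ we have
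\[P_W(p')^{-1}P_W(p)\subseteq g'^{-1}P_{h'W^{-1}W}(p).\]
For fixed $p'$ the right side has intensity $m_H(W^{-1}W)$.
\end{proof}

\begin{lem}\label{lem:ess}
Let $H$ be a unimodular lcsc group and $W,W'\subseteq H$ Borel sets of positive measure. Then $D(W,W')$ is open and nonempty. There is a Borel set $W^\ast\subseteq W$, conull in $W$, with $(W^\ast)^{-1}W^\ast\subseteq D(W,W)$. In particular $m_H(D(W,W))\geq m_H(W)$.
\end{lem}

\begin{proof}
The function $t\mapsto m_H(Wt\cap W')$ is lower semicontinuous and has integral $m_H(W)m_H(W')>0$. This gives the first claim. Let $V_n$ be compact identity neighborhoods shrinking to $e$. The functions $h\mapsto m_H\{v\in V_n:vh\in W\}/m_H(V_n)$ converge to $\one_W$ in $L^1_{\mathrm{loc}}$, hence almost everywhere along a subsequence. Let $W^\ast$ consist of the points of $W$ at which this subsequence tends to $1$. If $w,w'\in W^\ast$, then $vw,vw'\in W$ for a set of $v$ of positive measure. For these $v$ we have $vw'\in Ww^{-1}w'\cap W$, so $w^{-1}w'\in D(W,W)$.
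\end{proof}

\section{The structure theorem}

\subsection{Outline of the proof of Theorem~\ref{mthm:str}}

The approach of~\cite{ABCII} through the Kronecker factor of $X$ is not available, since for nonabelian $G$ a cut--and--project space can be mixing. We work instead with the countable group $\Gamma$ generated by the return times of positive probability, acting on the $\sigma$-finite space $Z=\Gamma.Y$. Finiteness of $I_\mu(Y)$ has two consequences. The action of $\Gamma$ on $G\times Z$ has a fundamental domain of finite measure, and $Z\times Z$ has an invariant subset whose fibers have finite measure. The second fact produces a homogeneous factor $H/K_j$ of each ergodic component of $Z$. The first then makes $\Gamma$ a lattice in $G\times H$.

Passing from an invariant subset of a product to an isometric factor is a classical device; see~\cite{GW} for nonsingular actions. In the abelian setting, Baake and Moody~\cite{BM} construct an internal group by completing the group generated by the atoms of the autocorrelation, and our choice of $\Gamma$ follows theirs.

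\subsection{Proof of Theorem~\ref{mthm:str}}

Write $\iota=\iota_\mu(Y)=\nu(Y)>0$ and $I=I_\mu(Y)$. By \eqref{eq:IN} and ergodicity, after discarding an invariant null set we may assume that $\nu(N(x))=I$ for every $x\in X$.

\subsubsection*{\textbf{Step~1}}
We define $\Gamma$, and show that $Y_x$ meets boundedly many of its cosets.

\smallskip

The symmetric set $S\coloneqq\{g\in G:\nu(Y\cap g^{-1}.Y)>0\}$ is countable. Otherwise there would be $\epsilon>0$ and distinct elements $g_1,g_2,\dots$ of a compact set with $\nu(Y\cap g_n^{-1}.Y)\geq\epsilon$. Since $\nu(Y)<\infty$, some $Y_y$ would contain infinitely many $g_n$, contradicting local finiteness.

Let $\Gamma$ be the group generated by $S$, and put $Z\coloneqq\Gamma.Y$, so that $Z_x=\Gamma Y_x$. Define the symmetric $\Gamma$-invariant Borel set
\[R\coloneqq\bigcup\nolimits_{\gamma\in\Gamma}\gamma.Y\times\gamma.Y\subseteq Z\times Z,\quad\text{with fibers}\quad R(z)=(Y_z\cap\Gamma)^{-1}.Y.\]
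Each $R(z)$ contains a translate of $Y$ and lies in $N(z)$, so
\begin{equation}\label{eq:Rbound}
\iota\leq\nu(R(z))\leq I,\qquad z\in Z.
\end{equation}
For $g\in Z_x$ we have $(Y_x\cap\Gamma g)^{-1}.Y=g^{-1}.R(g.x)$. If $\Gamma g\neq\Gamma g'$ then $g'g^{-1}\notin S$, and so $\nu(g^{-1}.Y\cap g'^{-1}.Y)=0$. Splitting $Y_x$ into cosets therefore gives
\begin{equation}\label{eq:cosets}
I=\nu(N(x))=\sum\nolimits_{\Gamma g\subseteq Z_x}\nu(R(g.x)).
\end{equation}
By \eqref{eq:Rbound}, $Z_x$ consists of at most $I/\iota$ cosets.

\subsubsection*{\textbf{Step~2}}
We decompose $Z$ into finitely many ergodic pieces and find fundamental domains.

\smallskip

Let $Z'\subseteq Z$ be a $\Gamma$-invariant Borel set. The number of cosets in $Z'_x$ is a $G$-invariant Borel function, so it is almost surely a constant $k(Z')$. This integer is additive in $Z'$, is at most $I/\iota$, and vanishes exactly when $\nu(Z')=0$. Hence $Z$ is a disjoint union of $\Gamma$-invariant Borel sets $Z_1,\dots,Z_r$ of positive measure, on each of which $\Gamma$ acts ergodically. Put $k_j\coloneqq k(Z_j)$. Then $\sum_jk_j\leq I/\iota$.

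Let $\Gamma$ act on $G\times Z_j$ by $\gamma.(g,z)=(\gamma g,\gamma.z)$. This action is free, and the orbit of $(g,z)$ is determined by the point $x=g^{-1}.z$ together with the coset $\Gamma g\subseteq(Z_j)_x$. By the Lusin--Novikov theorem we may choose one element from each of these cosets, in a way that is Borel in $x$. This gives a Borel fundamental domain $F_j\subseteq G\times Z_j$, and by \eqref{eq:campbell}
\begin{equation}\label{eq:fund}
(m_G\otimes\nu)(F_j)=k_j.
\end{equation}

\subsubsection*{\textbf{Step~3}}
We map $Z$ equivariantly to a locally compact subset of a Hilbert space.

\smallskip

Let $\cH$ be the real separable Hilbert space $L^2(Z,\nu)$, on which $\Gamma$ acts orthogonally, and define
\[\Phi:Z\longrightarrow\cH,\qquad\Phi(z)\coloneqq\one_{R(z)}.\]
This map is equivariant, and it is Borel because it is weakly Borel. Put $\eta_j\coloneqq\Phi_\ast(\nu|_{Z_j})$ and $\eta\coloneqq\sum_j\eta_j$. Let $M_j$ be the support of $\eta_j$, and put $M\coloneqq\bigcup_jM_j$. These sets are closed and invariant. The set $Z^o\coloneqq\bigcup_jZ_j\cap\Phi^{-1}(M_j)$ is invariant and conull, $\Phi(Z^o)$ is dense in $M$, and $\|u\|^2\geq\iota$ on $M$.

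By the Cauchy--Schwarz inequality, \eqref{eq:Rbound} and the symmetry of $R$, every $v\in\cH$ satisfies
\begin{equation}\label{eq:bessel}
\int\langle u,v\rangle^2\,d\eta(u)\leq I\int_Z\int_{R(z)}v^2\,d\nu\,d\nu(z)\leq I^2\|v\|^2.
\end{equation}

Let $u,u'\in M_j$ and $\delta>0$. By ergodicity, some translate of the $\delta$-ball around $u$ meets the $\delta$-ball around $u'$. Since the action is isometric, every orbit in $M_j$ is dense in $M_j$. Fix $u_j\in M_j$. Every $\delta$-ball centered in $M_j$ then contains a translate of the $\delta/2$-ball around $u_j$. Thus the $\eta$-measures of the $\delta$-balls centered in $M$ have a positive lower bound. We deduce that
\begin{equation}\label{eq:compact}
M(v,\epsilon)\coloneqq\{u\in M:|\langle u,v\rangle|\geq\epsilon\}\text{ is compact for all }v\in\cH\text{ and }\epsilon>0.
\end{equation}
Indeed, suppose $\delta\|v\|<\epsilon/2$. The open $\delta$-balls around the points of a $2\delta$-separated subset of $M(v,\epsilon)$ are disjoint. They lie in $\{u:|\langle u,v\rangle|\geq\epsilon/2\}$, which has finite measure by \eqref{eq:bessel}. So there are finitely many of them, and the closed set $M(v,\epsilon)$ is totally bounded.

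As $M(u,\iota/2)$ is a neighborhood of $u$ in $M$, the space $M$ is locally compact and $\eta$ is a Radon measure on it.

\subsubsection*{\textbf{Step~4}}
Let $\cH_o$ be the closed linear span of $M$. Let $H$ be the closure of the image of $\Gamma$ in the orthogonal group of $\cH_o$, which is a Polish group in the strong operator topology, and let $\tau:\Gamma\to H$ be the natural map. We show that $H$ is locally compact and acts properly and transitively on each $M_j$.

\smallskip

Join $u,u'\in M$ by an edge if $\langle u,u'\rangle\neq0$. We claim that this graph is connected. For $\gamma\in\Gamma$, any two points of $\Phi(\gamma.Y\cap Z^o)$ are adjacent, because $R(z)\supseteq\gamma.Y$ for $z\in\gamma.Y$. For $s\in S$ the sets attached to $\gamma$ and $\gamma s$ intersect, because $\nu(\gamma.Y\cap\gamma s.Y)>0$. Since $S$ generates $\Gamma$, the set $\Phi(Z^o)$ lies in one component. By density every point of $M$ is adjacent to a point of $\Phi(Z^o)$, which proves the claim.

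Now let $u_o\in M$, and let $h_n\in H$ be such that $h_nu_o$ stays in a compact subset of $M$. We show that $(h_n)$ has a convergent subsequence. Passing to a subsequence, $h_nu_o$ converges in $M$, and $h_n$ converges in the weak operator topology to a contraction $A$. The set $M'\coloneqq\{u\in M:Au\neq0\}$ contains $u_o$.

If $u\in M'$ then $\langle h_nu,Au\rangle\to\|Au\|^2>0$. By \eqref{eq:compact} the sequence $h_nu$ is relatively compact, so $h_nu\to Au$ in norm. For every $u'\in M$ it follows that
\[\langle Au,Au'\rangle=\lim\nolimits_n\langle h_nu,h_nu'\rangle=\langle u,u'\rangle.\]
Thus all neighbors of $u$ lie in $M'$, and $M'=M$ by connectedness. Consequently $h_n\to A$ strongly on $\cH_o$. Since $Au_o\in M$ and $h_n^{-1}Au_o\to u_o$, the same argument gives a strongly convergent subsequence of $(h_n^{-1})$, whose limit is an inverse of $A$. Hence $A$ is orthogonal and $h_n\to A$ in $H$.

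The orbit maps $H\to M$ are therefore proper, and so $H$ is an lcsc group. The stabilizer $K_j$ of $u_j$ is compact. The orbit $Hu_j$ is closed and dense in $M_j$, so $M_j\cong H/K_j$. The Radon measure $\eta_j$ is invariant under $\tau(\Gamma)$, hence under $H$. It is thus $c_j$ times the image of a left Haar measure $m_H$ under $h\mapsto hu_j$, for some $0<c_j<\infty$.

\subsubsection*{\textbf{Step~5}}
We show that $\Gamma$, embedded by $\gamma\mapsto(\gamma,\tau(\gamma))$, is a lattice in $G\times H$.

\smallskip

The image of $(m_G\otimes\nu)|_{F_j}$ under $\mathrm{id}\times\Phi$ is dominated by $m_G\otimes\eta_j$. Let $\psi_j:G\times H\to[0,1]$ be its density, lifted from $G\times M_j$, and put $m\coloneqq m_G\otimes m_H$. Since $F_j$ is a fundamental domain and $\Phi$ is equivariant, \eqref{eq:fund} gives
\begin{equation}\label{eq:psi}
\sum\nolimits_{\gamma\in\Gamma}\psi_j(\gamma q)=1\text{ for a.e. }q\in G\times H,\qquad\int\psi_j\,dm=k_j/c_j.
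\end{equation}
The function $b(q')\coloneqq\int\psi_j(q'q)\psi_j(q)\,dm(q)$ is continuous, nonnegative, and positive at the identity. By \eqref{eq:psi}, $\sum_\gamma b(\gamma)=k_j/c_j<\infty$. So some identity neighborhood contains only finitely many elements of $\Gamma$, and $\Gamma$ is discrete.

By \eqref{eq:psi} again, every Borel fundamental domain for the left action of $\Gamma$ on $G\times H$ has measure $k_j/c_j$. Right translates of a fundamental domain are fundamental domains, so $G\times H$ is unimodular and $\Gamma$ is a lattice. Thus $(G,H;\Gamma)$ is a cut--and--project scheme. Once $m_H$ is normalized to give covolume $1$, we have $c_j=k_j$ for all $j$.

\subsubsection*{\textbf{Step~6}}
We construct the windows and prove assertions (1) and (2).

\smallskip

Disintegrate $\nu|_{Z_j}=\int\nu^j_u\,d\eta_j(u)$, where $\nu^j_u$ is a probability measure on $Z_j\cap\Phi^{-1}(u)$. By uniqueness, $\gamma_\ast\nu^j_u=\nu^j_{\gamma u}$ almost everywhere. Put
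\[f_j(u)\coloneqq\nu^j_u(Y),\qquad W_j\coloneqq\{h\in H:f_j(hu_j)>0\},\qquad\widehat Y_j\coloneqq\{z\in Z_j\cap Z^o:f_j(\Phi(z))>0\}.\]
Then $Y\cap Z_j\subseteq\widehat Y_j$ modulo $\nu$. Since $Z_j=\Gamma.(Y\cap Z_j)$, we get
\[0<\nu(Y\cap Z_j)\leq\nu(\widehat Y_j)=k_jm_H(W_j).\]
Summing over $j$ gives the inequality in (2).

On the invariant conull set where $Z_x=(Z^o)_x$, define
\[\pi_j(x)\coloneqq\{\Gamma(g,\Phi(g.x)):g\in(Z_j)_x\}\subseteq\Gamma\backslash(G\times M_j)=\Xi_{K_j}.\]
This set has one point for each coset in $(Z_j)_x$, and it depends equivariantly on $x$. For a Borel function $\varphi\geq0$ on $\Xi_{K_j}$, formulas \eqref{eq:campbell} and \eqref{eq:psi} give
\[\int\sum\nolimits_{p\in\pi_j(x)}\varphi(p)\,d\mu=\int_{F_j}\varphi\big(\Gamma(g,\Phi(z))\big)\,d(m_G\otimes\nu)=k_j\int\psi_j\varphi\,dm=k_j\int\varphi\,d\xi_{K_j}.\]
Moreover $\bigcup_{p\in\pi_j(x)}P_{W_j}(p)=(\widehat Y_j)_x$. This proves (1).

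To compute $I$, fix $j$ and $l$. We claim that
\begin{equation}\label{eq:01}
(\nu^j_u\otimes\nu^l_{u'})(R)\in\{0,1\}\quad\text{for $\eta_j\otimes\eta_l$-a.e. }(u,u').
\end{equation}
If $\Phi(z_1)=\Phi(z_2)$, then $\one_R(z_1,z')=\one_R(z_2,z')$ for $\nu$-a.e.\ $z'$. Integrate this over $(z_1,z_2)$ against $\int\nu^j_u\otimes\nu^j_u\,d\eta_j(u)$, and disintegrate in $z'$. We find that for almost every $(u,u')$, the function $\one_R$ agrees $\nu^j_u\otimes\nu^l_{u'}$-a.e.\ with a function of the second variable. Since $R$ is symmetric, it also agrees with a function of the first variable. It is therefore almost surely constant, which is \eqref{eq:01}.

By the definition of $R$, and since $\nu^j_u(\gamma^{-1}.Y)=f_j(\gamma u)$, the value in \eqref{eq:01} is $1$ exactly when $f_j(\gamma u)f_l(\gamma u')>0$ for some $\gamma$. Write $u=hu_j$ and $u'=htu_l$. The condition becomes
\[h\in\tau(\Gamma)\,(W_j\cap W_lt^{-1}).\]
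As $\tau(\Gamma)$ is dense, this set of $h$ is conull when $t\in D(W_j,W_l)$, and it is null otherwise. The number $\nu(R(z)\cap Z_l)$ depends only on $\Phi(z)$, so Fubini's theorem yields
\[\nu(R(z)\cap Z_l)=k_l\,m_H(D(W_j,W_l))\quad\text{for $\nu$-a.e. }z\in Z_j.\]
For almost every $x$, the points $g.x$ with $g\in Z_x$ all avoid the exceptional null sets. Substituting into \eqref{eq:cosets} gives the formula for $I$ in (2). By Lemma~\ref{lem:ess}, each $m_H(W_j)$ is finite.

\subsubsection*{\textbf{Step~7}}
We prove the remaining parts of (3).

\smallskip

Suppose $k=1$, and that $W_1\subseteq wH'$ modulo $m_H$ for an open subgroup $H'$. For $s\in S$ we have $\nu(\widehat Y_1\cap s.\widehat Y_1)>0$, so $m_H(W_1\cap\tau(s)W_1)>0$ and $\tau(s)\in wH'w^{-1}$. This closed subgroup thus contains $\tau(\Gamma)$, and so $H'=H$.

Suppose $G$ is abelian. Then so is $H$, and $K\coloneqq K_1\cdots K_r$ is a compact subgroup. Let $\pi(x)$ be the union of the images of the sets $\pi_j(x)$ in the abelian group $\Xi_K$. Since $G$ acts on $\Xi_K$ by translations, the finite set $\pi(x)-\pi(x)$ is a $G$-invariant Borel function of $x$. It is therefore almost surely constant. The $G$-coordinates of its elements form a finite union $\Sigma$ of $\Gamma$-cosets, and $Y_x-Y_x\subseteq\Sigma$ on an invariant conull set. Hence $Y_y\subseteq\Sigma$ for $\nu$-a.e.\ $y\in Y$.

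Each element of the countable set $\Sigma\setminus\Gamma$ lies outside $S$, so it belongs to $Y_y$ only for a null set of $y$. Thus $Y_y\subseteq\Gamma$ for almost every $y$. This says that almost every $Z_x$ is a single coset, that is, $k=1$. Finally, $H$ is abelian and transitive on $M$, so $K_1$ fixes $M$ pointwise and is trivial. \qed

\begin{exm}\label{exm:two}
Let $\Gamma_o$ be a lattice in $G=\mathrm{SL}_2(\R)$. The diagonal action on $(\Gamma_o\backslash G)^2$ is ergodic by the Howe--Moore theorem. It has a cross section with return times sets $\Gamma_og_1\cup\Gamma_og_2$, whose intersection covolume is at most $4/\operatorname{covol}(\Gamma_o)$ by \eqref{eq:def}. Almost surely $g_1g_2^{-1}$ avoids any given countable subgroup, so Theorem~\ref{mthm:str} cannot hold here with $k=1$.
\end{exm}

\section{The main inequality}\label{sct:ineq}

\subsection{Slicing along a vector subgroup}

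We denote Lebesgue measure by $\operatorname{vol}$, and use the Brunn--Minkowski theorem in the following form; see~\cite{HM} and~\cite[\S4]{Gardner}.

\begin{thm}[Brunn--Minkowski]\label{thm:BM}
If $A,A'\subseteq\R^n$ are Borel sets of positive measure, then $\operatorname{vol}(A+A')^{1/n}\geq\operatorname{vol}(A)^{1/n}+\operatorname{vol}(A')^{1/n}$. If both sides are finite and equal, then $A$ and $A'$ are conull subsets of homothetic convex bodies.
\end{thm}

Slicing by cosets is a standard way of transferring this inequality to other groups; see~\cite{JTZ} and the references therein. We give the short argument that we need, because its equality case is the subject of the next section.

\begin{prop}\label{prop:BM}
Let $H$ be a unimodular lcsc group with a closed subgroup $T\cong\R^n$, and let $W\subseteq H$ be a Borel set of positive measure. Then $m_H(D(W,W))\geq2^nm_H(W)$.
\end{prop}

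\begin{proof}
Put $D\coloneqq D(W,W)$. By Lemma~\ref{lem:ess} we may assume that $n\geq1$ and $W^{-1}W\subseteq D$. Identify $T$ with $\R^n$, and for a Borel set $A\subseteq H$ define the slices $A[h]\coloneqq\{t\in T:th\in A\}$. Since $H$ and $T$ are unimodular, there is a right $H$-invariant Radon measure $\sigma$ on $T\backslash H$ with
\[m_H(A)=\int_{T\backslash H}\operatorname{vol}(A[h])\,d\sigma(Th).\]
If $t\in W[h]$ and $t_o\in W[h_o]$, then $h_o^{-1}(t-t_o)h=(t_oh_o)^{-1}(th)\in D$. Thus
\begin{equation}\label{eq:slice}
W[h]-W[h_o]\subseteq(h_oD)[h],\qquad h_o,h\in H.
\end{equation}
Put $\varphi(Th)\coloneqq\operatorname{vol}(W[h])$, $O\coloneqq\{\varphi>0\}$ and $a\coloneqq\sup\varphi$. For $Th_o\in O$, Theorem~\ref{thm:BM} and \eqref{eq:slice} give
\[m_H(D)=m_H(h_oD)\geq\int_O\big(\varphi^{1/n}+\varphi(Th_o)^{1/n}\big)^n\,d\sigma.\]
Letting $\varphi(Th_o)$ increase to $a$, we obtain
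\begin{equation}\label{eq:BMa}
m_H(D)\geq\int_O\big(\varphi^{1/n}+a^{1/n}\big)^n\,d\sigma\geq2^n\int_O\varphi\,d\sigma=2^nm_H(W),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:ineq}]
We may assume $I_\mu(Y)<\infty$ and apply Theorem~\ref{mthm:str}. For every integer $n\leq d(G)$ the group $H$ contains a closed copy of $\R^n$. By Proposition~\ref{prop:BM},
\begin{equation}\label{eq:chain}
I_\mu(Y)\geq\sum\nolimits_jk_j\,m_H(D(W_j,W_j))\geq2^n\sum\nolimits_jk_j\,m_H(W_j)\geq2^n\iota_\mu(Y).
\end{equation}
Taking the supremum over $n$ proves the theorem.
\end{proof}

\begin{rem}
Ergodicity is needed when $d\geq2$. In a scheme $(G,\R^d;\Gamma)$, choose between the convex windows $C=-C$ and $sC$ with equal probabilities, where $0<s<1$. The intensity is $\frac12(1+s^d)m_H(C)$. The computation of Lemma~\ref{lem:cap} bounds the intersection covolume by $\frac14(2^d+2(1+s)^d+2^ds^d)m_H(C)$, which is less than $2^d$ times the intensity.
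\end{rem}

\subsection{Existence, and the optimal constant}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
(1) A scheme gives a space of finite intersection covolume by Lemma~\ref{lem:cap}. Conversely, suppose $I_\mu(Y)<\infty$. By Theorem~\ref{mthm:str} it suffices to find an ergodic measure with the same property. We do so by adapting the proof of Ruzsa's triangle inequality.

Let $B$ be a compact symmetric identity neighborhood. By the ergodic decomposition of $\mu$, there are ergodic measures $\alpha,\beta$ on $X$ of finite intensity such that
\[J\coloneqq m_G(B)^{-1}\iint|Y_z^{-1}Y_x\cap B|\,d\alpha(x)\,d\beta(z)<\infty.\]
Let $\nu_\alpha$ be the measure of Section~\ref{sct:thin} associated with $\alpha$. The function $z\mapsto\nu_\alpha(N(z))$ is invariant, so it equals $J$ for $\beta$-a.e.\ $z$.

Fix $x,x'\in X$, and for each $u\in Y_{x'}^{-1}Y_x\cap B$ fix a representation $u=p'^{-1}p$ with $p\in Y_x$ and $p'\in Y_{x'}$. For $q\in Y_z\cap pB$, the pair $(p'^{-1}q,q^{-1}p)$ determines $u$, hence $p$, hence $q$. Counting these pairs and integrating over $z$ gives
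\[\iota_\beta(Y)\,m_G(B)\,|Y_{x'}^{-1}Y_x\cap B|\leq\int|Y_z^{-1}Y_{x'}\cap B^2|\cdot|Y_z^{-1}Y_x\cap B|\,d\beta(z).\]
Integrating against $\alpha\otimes\alpha$, we get $\iota_\beta(Y)m_G(B)I_\alpha(Y)\leq m_G(B^2)J^2$. Thus $I_\alpha(Y)<\infty$.

(2) By Lemma~\ref{lem:cap}, each of the three infima is at most the next one. Now take an ergodic space with $I_\mu(Y)<\infty$. By Theorem~\ref{mthm:str}(2), one of the windows $W=W_j$ satisfies $m_H(D(W,W))/m_H(W)\leq I_\mu(Y)/\iota_\mu(Y)$. Let $A\subseteq W^\ast$ be compact with measure close to $m_H(W)$. Since $A^{-1}A$ lies in the open set $D(W,W)$, so does $V^{-1}V$ for some relatively compact open $V\supseteq A$. Hence the third infimum is at most the first.
\end{proof}

\begin{rem}
For nonabelian $G$ we do not claim that $2^{d(G)}$ is optimal. By Corollary~\ref{cor:exist}(2), any Brunn--Minkowski inequality for the internal groups gives a bound for $G$. For instance, \cite[Theorem~1.2]{JTZ} gives $m_H(V^{-1}V)\geq2^{n-h}m_H(V)$, where $n$ and $h$ are the noncompact Lie dimension and the helix dimension of $H$. The sequel to that paper, arXiv:2608.15872, is not used here.
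\end{rem}

\section{The extremal systems}

\subsection{Extremal windows}

In the next proposition $T$ is not assumed to be normal, and $H$ is not assumed to be connected. For $n=1$, closely related inverse theorems are due to Kneser~\cite{Kneser} and to An, Jing, Tran and Zhang~\cite{AJTZ}.

\begin{prop}\label{prop:eq}
Let $H$ be a unimodular lcsc group with a closed subgroup $T\cong\R^n$, $n\geq1$. Let $W\subseteq H$ be a generating Borel set of finite positive measure with $m_H(D(W,W))=2^nm_H(W)$. Then there are a compact group $L<\mathrm{GL}_n(\R)$, an $L$-invariant convex body $C=-C$, a continuous surjective homomorphism $\theta:H\to\R^n\rtimes L$ with compact kernel, and a point $o\in\R^n$, such that
\[W=\{h\in H:\theta(h)o\in C\}\quad\text{modulo }m_H.\]
Moreover, $\theta(h)o=o$ whenever $Wh=W$.
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:BM}. Removing a null set from $W$ does not change $D$, so we again assume $W^{-1}W\subseteq D$.

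\smallskip
\noindent\textbf{Step 1.} \emph{Almost every coset of $T$ meets $W$ in a set of volume $a$, and $\sigma$ is finite.}

Equality in \eqref{eq:BMa} forces $a<\infty$ and $\varphi=a$ almost everywhere on $O$. In particular $\sigma(O)=m_H(W)/a<\infty$. After removing another null set from $W$, every slice $W[h]$ is empty or has volume $a$. Let $h_o\in TW$. By \eqref{eq:slice}, the slices of $h_oD$ over $O$ have volume at least $2^na$, while $m_H(h_oD)=2^na\,\sigma(O)$. Hence
\begin{equation}\label{eq:full}
\operatorname{vol}((h_oD)[h])=2^na\cdot\one_O(Th)\quad\text{for $\sigma$-a.e. }Th.
\end{equation}
Since $D$ is open, the nonempty slices of $h_oD$ have positive volume. So the image of $h_oD$ in $T\backslash H$ is an open set contained in $O$ modulo $\sigma$. By second countability, the same holds for the union of these images over all $h_o\in TW$. This union contains $Os$ for every $s\in D$. As $\sigma(Os)=\sigma(O)<\infty$, we get $Os=O$ modulo $\sigma$ for all $s\in D$.

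The set $D$ generates an open subgroup, and $W\subseteq wD$ for $w\in W$. Since $W$ is generating, this subgroup is $H$. Thus $O$ is invariant modulo $\sigma$ under a transitive action, and so it is conull.

\smallskip
\noindent\textbf{Step 2.} \emph{There are a convex body $C=-C$ and an almost everywhere defined Borel map $c:H\to\R^n$, with $c(th)=t+c(h)$ for $t\in T$, such that modulo $m_H$}
\begin{equation}\label{eq:c}
W=c^{-1}(C),\qquad h_oD=c^{-1}\big(c(h_o)+2C\big)\quad\text{for a.e. }h_o.
\end{equation}

By \eqref{eq:slice} and \eqref{eq:full}, for almost every pair $(h_o,h)$ the sets $W[h]$ and $-W[h_o]$ give equality in Theorem~\ref{thm:BM}. So almost every $W[h]$ is a conull subset of a convex body. Let $-c(h)$ be its barycenter, and write this body as $C(h)-c(h)$. Since $W[th]=W[h]-t$, we have $c(th)=t+c(h)$.

The bodies have equal volumes, so $C(h)=-C(h_o)$ for almost every pair. Applying this to the three pairs in a generic triple shows that $C(h)$ is almost everywhere one body $C$, and that $C=-C$. This gives the first identity in \eqref{eq:c}. Next, $W[h]-W[h_o]$ contains the interior of $2C-c(h)+c(h_o)$, which has volume $2^na$. By \eqref{eq:slice} and \eqref{eq:full}, this body agrees with $(h_oD)[h]$ up to a null set. This is the second identity.

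\smallskip
\noindent\textbf{Step 3.} \emph{The map $c$ is an orbit map of a continuous action of $H$ on $\R^n$.}

The image of $m_H$ under $c$ is $\sigma(T\backslash H)\cdot\operatorname{vol}$. Define $\Psi:\R^n\to L^1(H)$ by $\Psi(v)\coloneqq\one_{c^{-1}(v+2C)}$. Then
\[\|\Psi(v)-\Psi(v')\|_1=\sigma(T\backslash H)\,\rho(v-v'),\quad\text{where}\quad\rho(v)\coloneqq\operatorname{vol}\big(2C\,\triangle\,(2C+v)\big).\]
The function $\rho$ is continuous, and it is bounded away from $0$ outside each neighborhood of the origin. So $\Psi$ is a homeomorphism onto a closed subset of $L^1(H)$.

The continuous map $h\mapsto\one_{hD}$ takes values in this subset for almost every $h$ by \eqref{eq:c}, hence for every $h$. After modifying $c$ on a null set, $c$ is continuous and $\one_{hD}=\Psi(c(h))$ for all $h$. The identity $c(th)=t+c(h)$ now holds everywhere, so $c$ is onto. Thus $\Psi(\R^n)$ is the orbit of $\one_D$ under left translations. Transporting this action by $\Psi$ gives a continuous action $\theta$ of $H$ on $\R^n$ with
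\[\theta(h')c(h)=c(h'h),\qquad\rho\big(\theta(h)v-\theta(h)v'\big)=\rho(v-v').\]
The subgroup $T$ acts as the full group of translations. All stabilizers are compact, being stabilizers of nonzero elements of $L^1(H)$.

Put $o\coloneqq c(e)$, so that $c(h)=\theta(h)o$. If the original set $W$ satisfies $Wh=W$, then $hD=D$ by the definition of $D$, and hence $\theta(h)o=o$.

\smallskip
\noindent\textbf{Step 4.} \emph{The action is affine.}

For a Euclidean unit vector $v$ and $y\in v^\perp$, let $\ell(y)$ be the length of the chord $2C\cap(y+\R v)$. Then $\rho(sv)=2\int_{v^\perp}\min\{\ell(y),s\}\,dy$ for $s>0$. Hence for every $v\neq0$, the quotient $\rho(sv)/s$ increases to a finite positive limit $\|v\|_C$ as $s$ decreases to $0$. Since $\rho$ is even and subadditive, $\|\cdot\|_C$ is a norm. By Dini's theorem on the unit sphere, $\rho(v)/\|v\|_C\to1$ as $v\to0$.

Each $\theta(h)$ is a homeomorphism preserving $\rho$, so at every $v$
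\[\|\theta(h)v'-\theta(h)v\|_C\big/\|v'-v\|_C\longrightarrow1\quad\text{as }v'\to v.\]
Subdividing segments shows that $\theta(h)$ is $1$-Lipschitz for this norm, and so is its inverse. By the Mazur--Ulam theorem, the surjective isometry $\theta(h)$ is affine. Its linear part preserves $\{v:\rho(v)<2\operatorname{vol}(2C)\}$, which is the interior of $4C$, and therefore preserves $C$.

Let $L$ be the image under $\theta$ of the stabilizer of $0$. It is a compact linear group preserving $C$. Since $T$ acts as all translations, $\theta(H)=\R^n\rtimes L$. The kernel of $\theta$ is a closed subgroup of a stabilizer, so it is compact.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:ext}}

For the window $W=C\times K$ of a convex cut--and--project space of dimension $n$ we have $W^{-1}W=2C\times K$. By Lemma~\ref{lem:cap},
\begin{equation}\label{eq:upper}
I_{\xi_K}(Y_W)\leq2^n\iota_{\xi_K}(Y_W).
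\end{equation}
Together with Theorem~\ref{mthm:ineq}, this shows that (2) implies (1). For abelian $G$, a scheme $(G,\R^d;\Gamma)$ exists by Proposition~\ref{prop:defect}.

Assume (1) and apply Theorem~\ref{mthm:str}. All inequalities in \eqref{eq:chain} with $n=d$ are equalities. Every $D(W_j,W_l)$ has positive measure by Lemma~\ref{lem:ess}, so the first equality forces $r=1$ and $k_1=1$. Dropping indices, we have a $G$-factor $\pi:X\to\Xi_K$ and a generating window $W=WK$ with
\[m_H(D(W,W))=2^dm_H(W)\quad\text{and}\quad m_H(W)=\iota_\mu(Y).\]
The processes $Y_x\subseteq P_W(\pi(x))$ have the same finite intensity, so they are almost surely equal.

Let $L,C,\theta,o$ be given by Proposition~\ref{prop:eq}, and put $H'\coloneqq\R^d\rtimes L$. The homomorphism $\mathrm{id}\times\theta$ is surjective with compact kernel, so it maps $\Gamma$ onto a lattice $\Gamma'<G\times H'$. This lattice projects injectively to $G$ and densely to $H'$. Let $\Xi'_L=\Gamma'\backslash(G\times\R^d)$ be the associated space. Since $\theta(K)$ fixes $o$, the map
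\[\pi':\Xi_K\longrightarrow\Xi'_L,\qquad\Gamma(g,hK)\longmapsto\Gamma'(g,\theta(h)o),\]
is well defined and $G$-equivariant. It is induced by $\mathrm{id}\times\theta$ followed by a right translation, so it preserves the probability measures.

Changing $W$ on a null set changes $P_W(p)$ only for a null set of $p$, by Lemma~\ref{lem:cap}. Hence $P_W(p)=P_{C\times L}(\pi'(p))$ almost surely, and $\pi'\circ\pi$ is the required transverse $G$-factor. \qed

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Proposition~\ref{prop:defect} we have $d(G)\geq1$, so the inequality follows from Theorem~\ref{mthm:ineq}. Equality forces $d(G)=1$, and then Theorem~\ref{mthm:ext} applies. The converse follows from \eqref{eq:upper}.
\end{proof}

\section{A characterization of convex cut--and--project sets}\label{sct:Banach}

\subsection{Upper Banach density}

In this section $G$ is abelian and written additively. Fix a {\bf van Hove sequence} $(F_n)$. This is a sequence of compact sets of positive measure such that, for every compact $B\subset G$, the set of $g$ for which $g+B$ meets both $F_n$ and its complement has measure $o(m_G(F_n))$. The {\bf upper Banach density} of $P\subseteq G$ is
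\[d^\ast(P)\coloneqq\limsup_{n\to\infty}\ \sup_{g\in G}\frac{|P\cap(F_n+g)|}{m_G(F_n)}.\]
Every compact set has a translate inside $F_n$ for all large $n$, so a set of finite density is locally finite.

We use the uniform distribution of cut--and--project sets, which expresses the unique ergodicity of $\Gamma\backslash(G\times\R^d)$; see~\cite{Moody} and~\cite[\S7.2]{ABCII}. For a scheme with $H=\R^d$ and a bounded Jordan measurable set $V\subset\R^d$,
\begin{equation}\label{eq:UD}
|\Lambda(V)\cap(F_n+g)|\big/m_G(F_n)\longrightarrow m_H(V)\quad\text{uniformly in }g\in G.
\end{equation}

\subsection{A correspondence principle}

The next lemma is a variant of the transverse Furstenberg correspondence principle of Bj\"orklund and Fish, as used in~\cite[\S7.3]{ABCII}.

\begin{lem}\label{lem:furst}
Suppose $d^\ast(P)>0$ and $d^\ast(P-P)<\infty$. There is an ergodic transverse $G$-space $(X,\mu,Y)$ such that every finite subset of every $Y_x$ has a translate contained in $P$, and
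\[\iota_\mu(Y)\geq d^\ast(P),\qquad I_\mu(Y)\leq d^\ast(P-P).\]
\end{lem}

\begin{proof}
The set $P-P$ is locally finite, so $P$ is uniformly discrete. Let $\Omega$ be the closure of the translates of $P$ in the Chabauty--Fell topology. It is a compact metrizable space with the continuous action $g.Q=Q-g$. Put $X\coloneqq\Omega\setminus\{\emptyset\}$ and $Y\coloneqq\{Q:0\in Q\}$, so that $Y_Q=Q$.

A finite subset of $Q\in\Omega$ is a limit of translates of finite subsets of $P$. The differences within these subsets converge in the locally finite set $P-P$, so they are eventually constant. Hence the given subset has a translate in $P$. It follows that every finite subset of $Q-Q'$, for $Q,Q'\in\Omega$, has a translate in $P-P$. Thus $|(Q-Q')\cap F_n|\leq\sup_g|(P-P)\cap(F_n+g)|$. Taking $B=F_n$ in \eqref{eq:def} gives $I_\mu(Y)\leq d^\ast(P-P)$ for every invariant probability measure $\mu$ on $X$.

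Let $w\geq0$ be continuous and compactly supported on $G$, with integral $1$. By uniform discreteness, $f(Q)\coloneqq\sum_{q\in Q}w(q)$ is continuous on $\Omega$. Choose $g_n$ so that $|P\cap(F_n+g_n)|/m_G(F_n)\to d^\ast(P)$ along a subsequence. Along it, take a weak limit point of the averages of $\delta_{P-g}$ over $g\in F_n+g_n$. By the van Hove property this measure is invariant and gives $f$ the integral $d^\ast(P)$. Some ergodic component $\mu$ therefore satisfies $\mu(f)\geq d^\ast(P)>0$. It gives no mass to the fixed point $\emptyset$, and $\iota_\mu(Y)=\mu(f)<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:dens}}

The inequality is trivial if $d^\ast(P-P)=\infty$. Otherwise Lemma~\ref{lem:furst} and Theorem~\ref{mthm:ineq} give
\begin{equation}\label{eq:dens}
d^\ast(P-P)\geq I_\mu(Y)\geq2^d\iota_\mu(Y)\geq2^dd^\ast(P).
\end{equation}
Let $1\leq d<\infty$. If $P\subseteq p_o+\Lambda(V)$ as in the statement, then $P-P\subseteq\Lambda(V-V)$. By \eqref{eq:UD}, $d^\ast(P-P)\leq2^dm_H(V)=2^dd^\ast(P)$, so equality holds.

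Conversely, suppose that equality holds throughout \eqref{eq:dens}. Theorem~\ref{mthm:ext} gives a scheme $(G,\R^d;\Gamma)$, a convex body $C=-C$ with $m_H(C)=d^\ast(P)$, and $v\in\R^d$, such that every finite subset of $Q\coloneqq\Lambda(C+v)$ has a translate in $P$. Since $\tau(\Gamma)$ is dense,
\[\Lambda(\operatorname{int}2C)\subseteq Q-Q\subseteq P-P.\]
By \eqref{eq:UD} the set on the left has uniform density $2^dm_H(C)=d^\ast(P-P)$. So $E\coloneqq(P-P)\setminus\Lambda(\operatorname{int}2C)$ satisfies $d^\ast(E)=0$.

Choose $a_n\in G$ with $a_n+(Q\cap F_n)\subseteq P$, and fix $p\in P$. Call $q\in Q\cap F_n$ \emph{good} if $a_n+q-p\in\Lambda(2C)$. For any other $q\in Q\cap F_n$ this point lies in $E$, so all but $o(m_G(F_n))$ of the points $q$ are good. In particular $a_n-p\in\Gamma$ for large $n$, and we put
\[b_n(p)\coloneqq v+\tau(a_n-p).\]
Given $\epsilon>0$, cover $C+v$ by finitely many balls of radius $\epsilon$ centered in $C+v$. By \eqref{eq:UD}, for large $n$ each of them contains $\tau(q)$ for some good $q$. Hence $C+b_n(p)$ lies within distance $2\epsilon$ of $2C$. Comparing support functions, $b_n(p)$ lies within distance $2\epsilon$ of $C$. Thus $\operatorname{dist}(b_n(p),C)\to0$ for every $p\in P$.

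Fix $p_o\in P$ and a limit point $b$ of the bounded sequence $b_n(p_o)$. For every $p\in P$ we have $p-p_o\in\Gamma$, and $\tau(p-p_o)=b_n(p_o)-b_n(p)$ for large $n$. Passing to the limit gives $\tau(p-p_o)\in b-C=b+C$. Therefore $P\subseteq p_o+\Lambda(b+C)$, and $d^\ast(\Lambda(b+C))=m_H(C)=d^\ast(P)$. \qed

\appendix

\section{Fundamentals of the lattice defect}

We use two standard facts. A lattice meets every open subgroup in a lattice of that subgroup. The image of a lattice under a continuous surjective homomorphism of lcsc groups with compact kernel is a lattice.

\begin{prop}\label{prop:defect}
Let $G$ be a unimodular lcsc group.
\begin{enumerate}
\item $d(G)=0$ if and only if $G$ has a lattice.
\item If $G$ is abelian, then $d(G)$ is the least $d$ for which $G\times\R^d$ has a lattice, and is infinite if there is no such $d$. When it is finite, every lattice $\Gamma<G\times\R^{d(G)}$ defines a cut--and--project scheme.
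\end{enumerate}
\end{prop}

\begin{proof}
(1) A lattice in $G$ gives a scheme with trivial $H$. Conversely, let $(G,H;\Gamma)$ be a scheme with $\rk(H)=0$. By Iwasawa's theorem~\cite[Theorem~13]{Iwasawa} together with the Gleason--Yamabe theorem, a noncompact connected locally compact group contains a closed copy of $\R$. So the identity component of $H$ is compact, and by van Dantzig's theorem $H$ has a compact open subgroup $U$. Then $\Gamma\cap(G\times U)$ projects to a lattice in $G$.

(2) Let $d$ be the least integer in the statement. In any scheme $H$ is abelian, so $H\cong\R^n\times H_o$, where $H_o$ has a compact open subgroup $U$~\cite[Theorem~24.30]{HR}. The group $\Gamma\cap(G\times\R^n\times U)$ projects to a lattice in $G\times\R^n$, as in~\cite[Appendix~A]{ABCII}. Hence $d\leq n\leq\rk(H)$, and so $d\leq d(G)$.

Now let $d<\infty$ and let $\Gamma<G\times\R^d$ be a lattice. The closure of its projection to $\R^d$ is isomorphic to $\R^a\times\Z^b$ with $a\leq d$, and $\Gamma$ is cocompact in $G\times\R^a\times\Z^b$. Intersecting with the open subgroup $G\times\R^a$ gives a lattice, so $a=d$ by minimality. Thus the projection is dense. If $(0,v)\in\Gamma$ with $v\neq0$, then $\Gamma/\Z(0,v)$ is a lattice in $G\times\R^{d-1}\times\mathbb{T}$. It projects to a lattice in $G\times\R^{d-1}$, contradicting minimality. So $(G,\R^d;\Gamma)$ is a scheme, and $d(G)\leq d$.
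\end{proof}

\begin{thebibliography}{99}

\bibitem{AJTZ}
J.~An, Y.~Jing, C.-M. Tran, and R.~Zhang, \emph{On the small measure expansion phenomenon in connected noncompact nonabelian groups}, arXiv:2111.05236.

\bibitem{ABCI}
N.~Avraham-Re'em, M.~Bj\"orklund, and R.~Cullman, \emph{Locally integrable cross sections and their intersection covolume}, arXiv:2509.20836.

\bibitem{ABCII}
N.~Avraham-Re'em, M.~Bj\"orklund, and R.~Cullman, \emph{Periodicity of point processes in abelian groups without lattices}, arXiv:2509.20847.

\bibitem{BM}
M.~Baake and R.~V. Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. \textbf{573} (2004), 61--94.

\bibitem{BHK}
M.~Bj\"orklund, T.~Hartnick, and Y.~Karasik, \emph{Intersection spaces and multiple transverse recurrence}, J. Anal. Math. \textbf{156} (2025), 97--150.

\bibitem{Gardner}
R.~J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

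\bibitem{GW}
E.~Glasner and B.~Weiss, \emph{Weak mixing properties for non-singular actions}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 2203--2217.

\bibitem{HM}
R.~Henstock and A.~M. Macbeath, \emph{On the measure of sum-sets. I}, Proc. London Math. Soc. (3) \textbf{3} (1953), 182--194.

\bibitem{HR}
E.~Hewitt and K.~Ross, \emph{Abstract harmonic analysis, volume I}, 2nd ed., Springer, 1979.

\bibitem{Hrushovski}
E.~Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem{Iwasawa}
K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.

\bibitem{JTZ}
Y.~Jing, C.-M. Tran, and R.~Zhang, \emph{A nonabelian Brunn--Minkowski inequality}, Geom. Funct. Anal. \textbf{33} (2023), 1048--1100.

\bibitem{Kneser}
M.~Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{Konieczny}
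J.~Konieczny, \emph{Characterisation of Meyer sets via the Freiman--Ruzsa theorem}, arXiv:2103.02289.

\bibitem{Machado}
S.~Machado, \emph{Approximate lattices and Meyer sets in nilpotent Lie groups}, Discrete Analysis (2020), Paper No.~1.

\bibitem{Meyer}
Y.~Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem{Moody}
R.~V. Moody, \emph{Uniform distribution in model sets}, Canad. Math. Bull. \textbf{45} (2002), 123--130.

\end{thebibliography}

\end{document}
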